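\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\bd}{\partial_\infty}

\begin{document}

\title{Products of complex manifolds and\\ unbounded negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the question of whether a product of complex manifolds can carry
a complete K\"ahler metric with sectional curvature at most $-1$. The known
obstructions require the curvature to grow at most quadratically. We exclude
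such metrics under a doubly exponential bound on the curvature, both for
products and for bounded symmetric domains of higher rank. When one factor is
a disc we give a second obstruction, which uses no lower curvature bound and
involves only the growth of the distance along a single slice. Both results
fail for holomorphic bisectional curvature. The question with no growth
condition at all is left open.
\end{abstract}

\section{Introduction} \label{sec1}

Let $M$ be a product of two complex manifolds of positive dimension. A number
of theorems say that $M$ has no complete K\"ahler metric of uniformly negative
curvature. Yang \cite{Yang} proved that on a polydisc of dimension at least
two, the holomorphic bisectional curvature of a complete K\"ahler metric cannot
lie between two negative constants. Zheng \cite{Zheng} replaced the lower bound
by one on the Ricci curvature. General products were treated by Seshadri
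\cite{Seshadri} for sectional curvature, and by Seshadri and Zheng \cite{SZ}
for bisectional curvature. Tam and Yu \cite{TY} relaxed the lower bound to
$\Ric \ge -C(1+r)^2$, where $r$ is the distance from a basepoint.

These arguments use the lower bound in order to apply a maximum principle at
infinity. Mok asked whether it is needed; see \cite[Question 1.1]{BG}. Broder
and Gaussier \cite{BG} recently showed that it is, by constructing complete
K\"ahler metrics on polydiscs with bisectional curvature at most $-1$. To our
knowledge, the corresponding question for the Riemannian sectional curvature
$K$ is open:
\begin{center}
\emph{Can a product carry a complete K\"ahler metric with $K \le -1$?}
\end{center}

We do not settle this question in full. We show that the answer is negative
under a growth condition which is far weaker than the quadratic one. All
manifolds below are connected, and the factors of a product have positive
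dimension.

\begin{thm} \label{thm1}
Let $M$ be a complex manifold whose universal cover is biholomorphic to a
product, or to a bounded symmetric domain of rank at least two. Let
$\kappa : [0,\infty) \rightarrow [1,\infty)$ be a nondecreasing function with
\begin{equation}
\int_0^\infty e^{-s} \log \kappa(s) \, ds < \infty.
\end{equation}
Then $M$ has no complete K\"ahler metric such that $K \le -1$ and whose scalar
curvature satisfies $\Scal \ge -\kappa(r)$.
\end{thm}

For instance, one can take $\kappa(s) = C \exp(e^{as})$ with $0<a<1$.

In place of a maximum principle at infinity, we use the sphere at infinity of
the metric. By the Schwarz lemma, any two slices $X \times \{y\}$ of
$X \times Y$ are a bounded distance apart, so they have the same limit points.
We compare these with the limit points of the slices $\{x\} \times Y$. The model
for this is the classical argument of Remmert and Stein \cite{RS} excluding
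proper holomorphic maps from the bidisc to the ball. We carry out the
comparison under two different hypotheses.

\subsection{Volume growth}

Theorem \ref{thm1} is a consequence of the next statement.

\begin{thm} \label{thm2}
Let $M$ be a simply connected complete K\"ahler manifold with $K \le -1$, which
is biholomorphic to a product or to a bounded symmetric domain of rank at least
two. Let $V(s)$ be the volume of the ball of radius $s$ around a basepoint. Then
\begin{equation} \label{voldiv}
\int^\infty e^{-s} \log \log V(s) \, ds = \infty.
\end{equation}
\end{thm}

The proof has two parts. We show that such a manifold cannot be convex at
infinity, in the sense of Definition \ref{defconv}. On the other hand,
convergence of the integral implies convexity at infinity. For pinched
curvature, convexity at infinity is a theorem of Anderson \cite{Anderson}. His
construction was extended to certain exponential lower curvature bounds by
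Borb\'ely \cite{Borbely1} and by Ripoll and Telichevesky \cite{RT}; see also
\cite{CHR}. The version that we need is proved in Appendix \ref{app}.

\subsection{Distance along a slice}

Let $\Delta$ be the unit disc in $\C$. The second result assumes nothing about
curvature growth or volume growth.

\begin{thm} \label{thm3}
Let $Y$ be a complex manifold of positive dimension. If $\Delta \times Y$ has a
complete K\"ahler metric with $K \le -1$ then for every $y \in Y$,
\begin{equation} \label{slow}
\liminf_{|z| \rightarrow 1} \:
\frac{d \big( (0,y),(z,y) \big)}{\log \log \frac{1}{1-|z|}} \: \le \: 1.
\end{equation}
\end{thm}

For comparison, the Poincar\'e distance grows like $\log \frac{1}{1-|z|}$.

\subsection{Structure of the paper}

Section \ref{sec2} collects comparison estimates and some plurisubharmonic
functions. Theorems \ref{thm2} and \ref{thm1} are proved in Section \ref{sec3},
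and Theorem \ref{thm3} is proved in Section \ref{sec4}. These two sections do
not depend on each other. In Section \ref{sec5} we check that both
(\ref{voldiv}) and (\ref{slow}) can fail if only the bisectional curvature is at
most $-1$. Appendix \ref{app} is purely Riemannian and is used only in Section
\ref{sec3}.

\subsection{Further directions}

The main remaining problem is to remove the growth conditions. Ancona
\cite{Ancona} and Borb\'ely \cite{Borbely2} showed that a Riemannian manifold
with $K \le -1$ need not be convex at infinity. Hence the argument of Section
\ref{sec3} cannot be completed by Riemannian comparison geometry alone. One can
also ask whether the $1$ on the right-hand side of (\ref{slow}) can be replaced
by $0$.

\section{Background material} \label{sec2}

Let $(M,g)$ be a simply connected complete Riemannian manifold with $K \le -1$.
Fix $o \in M$. Put $r = d(o,\cdot)$ and $d_q = d(q,\cdot)$. The letter $C$
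denotes a finite constant that may vary from line to line.

We use two standard comparison results. First, away from $q$,
\begin{equation} \label{hess}
\Hess d_q \ge g - dd_q \otimes dd_q.
\end{equation}
Second, the angles of a geodesic triangle in $M$ are at most those of the
triangle in the hyperbolic plane with the same side lengths
\cite[Chapter II.1]{BH}. In particular, if the side lengths are $a,b,c$ and
$\vartheta$ is the angle opposite to $c$ then
\begin{equation} \label{cosine}
\cosh c \ge \cosh(a-b) + 2 \sinh a \, \sinh b \, \sin^2 \frac{\vartheta}{2}.
\end{equation}
If $a,b \ge 1$, this gives
\begin{equation} \label{angle}
\sin \frac{\vartheta}{2} \le 2 e^{(c-a-b)/2}.
\end{equation}

For $x \neq o$, let $\theta(x) \in T_oM$ be the unit vector pointing toward $x$.
Put $\Theta = \tanh(r/2) \, \theta$, with $\Theta(o) = 0$. This identifies $M$
with the open unit ball of $T_oM$. The closed ball is the usual compactification
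$\overline{M} = M \cup \bd M$. We give $\bd M$ the angular metric. By Rauch
comparison, $\Theta$ is distance-nonincreasing to the Poincar\'e metric on the
ball. In terms of the Euclidean metric on $T_oM$, it follows that
\begin{equation} \label{dTheta}
|d\Theta| \le 2e^{-r}.
\end{equation}
Thus if $x_i \rightarrow \eta \in \bd M$ and $d(x_i,x_i^\prime)$ is bounded then
$x_i^\prime \rightarrow \eta$. For $D \subset M$, let $\bd D$ be the set of
limit points of $D$ in $\bd M$. For $\Gamma \subset \bd M$, let $\cone(\Gamma)$
be the union of the geodesic rays from $o$ to $\Gamma$.

In the rest of this section, $M$ is also K\"ahler. Put
\begin{equation}
{\mathcal L}u(v) = \Hess u(v,v) + \Hess u(Jv,Jv).
\end{equation}
A smooth function $u$ is plurisubharmonic if and only if ${\mathcal L}u \ge 0$.
Suppose that at some point, $|\nabla \rho| = 1$ and
$\Hess \rho \ge a (g - d\rho \otimes d\rho)$ with $a \ge 0$. Let $\psi$ be
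nondecreasing and concave. Since $d\rho(v)^2 + d\rho(Jv)^2 \le |v|^2$, at that
point we have
\begin{equation} \label{levi}
{\mathcal L}(\psi \circ \rho)(v) \ge
\big( a \psi^\prime(\rho) + \psi^{\prime\prime}(\rho) \big) |v|^2.
\end{equation}

\begin{lemma} \label{pshr}
For $0 < \alpha \le 1$, the function $-e^{-\alpha r}$ is plurisubharmonic on
$M$. Away from $o$,
\begin{equation} \label{strict}
{\mathcal L}(-e^{-\alpha r})(v) \ge \alpha(1-\alpha) e^{-\alpha r} |v|^2.
\end{equation}
\end{lemma}
\begin{proof}
The inequality comes from (\ref{hess}) and (\ref{levi}). The function is
continuous and has its minimum at $o$, so the submean inequality holds there as
well.
\end{proof}

By the maximum principle, $M$ has no compact complex submanifold of positive
dimension. The next lemma is a complex version of the barriers used in
\cite{Choi,RT}.

\begin{lemma} \label{pshD}
Let $D \subset M$ be nonempty, closed and convex. Put
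\begin{equation}
u_D = \frac{2}{\pi} \arctan \sinh d(\cdot,D).
\end{equation}
Then $u_D$ is a continuous plurisubharmonic function with values in $[0,1)$,
whose zero set is $D$. If $\eta \in \bd M - \bd D$ then $u_D(x) \rightarrow 1$
as $x \rightarrow \eta$.
\end{lemma}
\begin{proof}
The last statement follows from the sentence after (\ref{dTheta}). For
plurisubharmonicity, it is enough to find at each $x \in M$ a smooth function
that touches $u_D$ from below at $x$ and has ${\mathcal L} \ge 0$ there. If
$x \in D$ we use the zero function.

Suppose that $x \notin D$. Let $p \in D$ be the nearest point to $x$, and let
$\nu \in T_pM$ be the unit vector pointing toward $x$. The hypersurface
$S = \exp_p(\nu^\perp)$ has vanishing second fundamental form at $p$. As
$K \le 0$, the point $p$ is the unique nearest point of $S$ to $x$, and $x$ is
not a focal point along the segment from $p$. Hence $\rho = d(\cdot,S)$ is
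smooth near $x$. Riccati comparison along the segment gives
$\Hess \rho \ge \tanh \rho \, (g - d\rho \otimes d\rho)$ at $x$.

By convexity, $D \subset \exp_p \{ v : \langle v,\nu \rangle \le 0 \}$. Any path
from a point near $x$ to $D$ therefore meets $S$. Thus $d(\cdot,D) \ge \rho$
near $x$, with equality at $x$. The function
$\psi(t) = \frac{2}{\pi}\arctan \sinh t$ satisfies
$\psi^{\prime\prime} = - \tanh t \cdot \psi^\prime$. By (\ref{levi}),
$\psi \circ \rho$ is the required function.
\end{proof}

We give $\Delta$ the Poincar\'e metric of curvature $-1$. By the
Ahlfors-Schwarz lemma \cite[Chapter 2]{Kobayashi}, every holomorphic map
$\Delta \rightarrow M$ is distance-nonincreasing. Hence $d$ is at most the
Kobayashi distance of $M$, with this normalization.

\begin{lemma} \label{parallel}
If $f : X \times Y \rightarrow M$ is holomorphic then for any
$y,y^\prime \in Y$,
\begin{equation}
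\sup_{x \in X} d \big( f(x,y), f(x,y^\prime) \big) < \infty.
\end{equation}
\end{lemma}
\begin{proof}
Join $y$ to $y^\prime$ by a finite chain of holomorphic discs in $Y$. Apply the
Ahlfors-Schwarz lemma to their compositions with $f(x,\cdot)$.
\end{proof}

\begin{lemma} \label{measures}
Let $X$ be a noncompact K\"ahler manifold and take $x \in X$. There are
compactly supported probability measures $\{\mu_j\}_{j=1}^\infty$ on $X$ so that
\begin{enumerate} [\upshape (i)]
\item Any compact subset of $X$ misses the support of $\mu_j$ for large $j$, and
\item $u(x) \le \int_X u \, d\mu_j$ for every continuous plurisubharmonic
function $u$ on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exhaust $X$ by smooth relatively compact domains containing $x$. Let $\mu_j$ be
the harmonic measure of the $j$th domain, as seen from $x$. Property (ii) holds
because plurisubharmonic functions on a K\"ahler manifold are subharmonic.
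\end{proof}

\section{Products and convexity at infinity} \label{sec3}

In Subsection \ref{sec3.1} we describe proper holomorphic maps from a product
into a manifold that is convex at infinity. It turns out that all of the slices
tend to a single boundary point. In Subsection \ref{sec3.2} we deduce Theorems
\ref{thm2} and \ref{thm1}.

\subsection{Limit points of slices} \label{sec3.1}

\begin{defin} \label{defconv}
A simply connected complete manifold $M$ with $K \le -1$ is {\em convex at
infinity} if for every nonempty closed set $\Gamma \subset \bd M$, there is a
closed convex set $D \subset M$ with $\cone(\Gamma) \subset D$ and
$\bd D = \Gamma$.
\end{defin}

\begin{proposition} \label{onepoint}
Let $M$ be a simply connected complete K\"ahler manifold with $K \le -1$, which
is convex at infinity. Let $X$ and $Y$ be noncompact K\"ahler manifolds, and let
$f : X \times Y \rightarrow M$ be a proper holomorphic map. Then there is a point
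$\eta \in \bd M$ so that
\begin{enumerate} [\upshape (i)]
\item For all $x \in X$ and $y \in Y$, we have
$\bd f(\{x\} \times Y) = \bd f(X \times \{y\}) = \{\eta\}$, and
\item If $\Gamma \subset \bd M$ is a neighborhood of $\eta$, and $D$ is a closed
convex set containing $\cone(\Gamma)$, then $f(X \times Y) \subset D$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{parallel}, the set $\Lambda_Y = \bd f(\{x\} \times Y)$ does not
depend on $x$, and the set $\Lambda_X = \bd f(X \times \{y\})$ does not depend
on $y$. Both are nonempty because $f$ is proper.

Fix $x \in X$ and $y_0 \in Y$. Let $\mu_j$ be the measures on $X$ from Lemma
\ref{measures}. Along a subsequence, their images under $f(\cdot,y_0)$ converge
weakly on $\overline{M}$ to a probability measure $\mu$. It is supported on
$\Lambda_X$. By Lemma \ref{parallel} and (\ref{dTheta}), for every $y \in Y$ the
images under $f(\cdot,y)$ converge to the same measure $\mu$, along the same
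subsequence.

Let $U \subset \bd M$ be open and let $D$ be a nonempty closed convex set
containing $\cone(U)$. The set $(\cone(U) - \{o\}) \cup U$ is open in
$\overline{M}$, and $u_D$ vanishes on its intersection with $M$. Since
$u_D \le 1$ and $u_D(f(\cdot,y))$ is plurisubharmonic on $X$, for all $y \in Y$
we obtain
\begin{equation} \label{main}
u_D(f(x,y)) \le \limsup_{j \rightarrow \infty}
\int_X u_D(f(x^\prime,y)) \, d\mu_j(x^\prime) \le 1 - \mu(U).
\end{equation}
The point is that the right-hand side does not involve $y$.

Take any $\eta \in \Lambda_Y$ and choose $y_i \in Y$ with
$f(x,y_i) \rightarrow \eta$. For small $\epsilon > 0$, let $U$ be the set of
points of $\bd M$ whose angular distance from $\eta$ exceeds $\epsilon$. Let $D$
be given by Definition \ref{defconv} with $\Gamma = \overline{U}$. From Lemma
\ref{pshD}, $u_D(f(x,y_i)) \rightarrow 1$. Then (\ref{main}) gives $\mu(U) = 0$.
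As $\epsilon$ is arbitrary, $\mu$ is the Dirac measure at $\eta$.

The measure $\mu$ was chosen before $\eta$, so $\Lambda_Y = \{\eta\}$.
Exchanging the factors shows that $\Lambda_X$ is also a single point. It
contains the support of $\mu$, so $\Lambda_X = \{\eta\}$. This proves (i).

For (ii), apply (\ref{main}) with $U$ equal to the interior of $\Gamma$. As
$\mu(U) = 1$, we get $f(x,y) \in D$ for all $y$. The point $x$ was arbitrary and
$\eta$ does not depend on it, so (ii) follows.
\end{proof}

\subsection{Nonexistence results} \label{sec3.2}

\begin{proposition} \label{notconvex}
Let $M$ be a simply connected complete K\"ahler manifold with $K \le -1$. If $M$
is biholomorphic to a product, or to a bounded symmetric domain of rank at least
two, then $M$ is not convex at infinity.
\end{proposition}
\begin{proof}
Suppose that $M$ is convex at infinity. For each $\eta \in \bd M$, let $D_\eta$
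be given by Definition \ref{defconv}, with $\Gamma$ the closed hemisphere
centered at $\eta$. Then $D_\eta \neq M$.

Suppose first that $M = X \times Y$. The factors are complex submanifolds of
$M$, so they are K\"ahler and noncompact. Proposition \ref{onepoint}(ii),
applied to the identity map, gives $M \subset D_\eta$ for some $\eta$. This is
impossible.

Now suppose that $M$ is a bounded symmetric domain of rank at least two. Let $G$
be the identity component of its group of biholomorphisms. It acts transitively
and preserves the Kobayashi distance $d_K$, although it need not preserve $g$.
By the polydisc theorem \cite{Wolf}, there is a proper holomorphic embedding
$P : \Delta \times \Delta \rightarrow M$ which is totally geodesic for the
Bergman metric. For $a \in G$, let $\eta(a) \in \bd M$ be the point associated
to $a \circ P$ by Proposition \ref{onepoint}. We claim that $\eta(a)$ is
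independent of $a$.

The curve $c(t) = P(\tanh(t/2),0)$ is a Bergman geodesic. Hence
$c(t) = \exp(tH) c(0)$ for some $H$ in the Lie algebra of $G$, such that
$\operatorname{ad} H$ is diagonalizable with real eigenvalues. By Proposition
\ref{onepoint}(i), $a c(t) \rightarrow \eta(a)$ both as $t \rightarrow \infty$
and as $t \rightarrow -\infty$. Suppose that $[H,Z] = \beta Z$ and put
$q = \exp Z$. Then
\begin{equation}
d(aq c(t), a c(t)) \le d_K(q c(t), c(t)) =
d_K \big( \exp(e^{-\beta t} Z) c(0), c(0) \big).
\end{equation}
This is bounded as $t \rightarrow \infty$ if $\beta \ge 0$, and as
$t \rightarrow -\infty$ if $\beta \le 0$. In either case, $\eta(aq) = \eta(a)$.
The eigenvectors $Z$ span the Lie algebra, so the elements $q$ generate $G$.
This proves the claim.

Write $\eta$ for the common value. The images of the maps $a \circ P$ cover $M$.
Proposition \ref{onepoint}(ii) again gives $M \subset D_\eta$, which is
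impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the integral in (\ref{voldiv}) were finite then $M$ would be convex at
infinity, by Proposition \ref{convexity} of the appendix. This contradicts
Proposition \ref{notconvex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that there is such a metric. The covering map does not increase
distances and $\kappa$ is nondecreasing, so both curvature bounds lift to the
universal cover. Since $K \le 0$, we have $\Ric \ge - \kappa(s) g$ on the ball
of radius $s$. Bishop's inequality gives
$\log V(s) \le C s \sqrt{\kappa(s)}$ for $s \ge 1$. Thus for large $s$,
\begin{equation}
\log \log V(s) \le C + \log s + \frac12 \log \kappa(s).
\end{equation}
This contradicts Theorem \ref{thm2}.
\end{proof}

\section{Distance along a slice} \label{sec4}

This section contains the proof of Theorem \ref{thm3}. Convex barriers are no
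longer available, so we estimate the motion of the slices in $\overline{M}$
directly. In Subsection \ref{sec4.1} we show that a slice violating (\ref{slow})
tends to a single point of $\bd M$. In Subsection \ref{sec4.2} we show that a
holomorphic disc cannot approach a single point so quickly.

Throughout, $M$ is a simply connected complete K\"ahler manifold with
$K \le -1$. We put $W = e^{-r}$, and let $\tau(z)$ be the Poincar\'e distance
from $0$ to $z \in \Delta$.

\subsection{Convergence of a slice} \label{sec4.1}

\begin{proposition} \label{converge}
Suppose that $M = \Delta \times Y$, with $Y$ of positive dimension. Suppose that
for some $y_0 \in Y$ and $A > 1$, we have $W(z,y_0) \le C(1+\tau(z))^{-A}$. Then
$(z,y_0)$ converges to a point of $\bd M$ as $|z| \rightarrow 1$.
\end{proposition}
\begin{proof}
Given $\zeta \in \partial \Delta$, put $z_t = \tanh(t/2) \zeta$. For each $y$,
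the curve $t \mapsto (z_t,y)$ has speed at most one. From (\ref{dTheta}),
\begin{equation} \label{speed}
\left| \frac{d}{dt} \Theta(z_t,y) \right| \le 2 W(z_t,y).
\end{equation}
Taking $y = y_0$, we see that $\Theta(z_t,y_0)$ converges, uniformly in $\zeta$,
to a point $\xi(\zeta) \in \bd M$. It remains to show that $\xi$ is constant.

By Lemma \ref{parallel}, $\Theta(z_t,y) \rightarrow \xi(\zeta)$ for every $y$.
Let $\mu_j$ be the measures on $Y$ that Lemma \ref{measures} associates to
$y_0$. Integrating (\ref{speed}) gives
\begin{equation} \label{average}
\int_Y |\Theta(0,y) - \xi(\zeta)| \, d\mu_j(y) \le
2 \int_0^\infty \int_Y W(z_t,y) \, d\mu_j(y) \, dt.
\end{equation}
As $-W$ is plurisubharmonic, the inner integral on the right is at most
$W(z_t,y_0) \le C(1+t)^{-A}$. For fixed $t$ it tends to zero as
$j \rightarrow \infty$, by Lemma \ref{measures}(i) and completeness. By
dominated convergence, the left-hand side of (\ref{average}) tends to zero.

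This holds for every $\zeta$, with the same measures $\mu_j$. The triangle
inequality now shows that $\xi(\zeta) = \xi(\zeta^\prime)$ for all
$\zeta, \zeta^\prime \in \partial \Delta$.
\end{proof}

\subsection{Discs with one limit point} \label{sec4.2}

Given $\eta \in \bd M$, let $\gamma$ be the unit speed ray from $o$ to $\eta$.
The Busemann function
\begin{equation}
b = \lim_{s \rightarrow \infty} (d_{\gamma(s)} - s)
\end{equation}
is a locally uniform limit, so it is plurisubharmonic by (\ref{hess}). Put
$h = e^{(b-r)/2}$.

\begin{lemma} \label{visual}
The function $h$ is locally Lipschitz, and its Lipschitz constant at any point
is at most $3W$. Also, $h(x) \rightarrow 0$ as $x \rightarrow \eta$.
\end{lemma}
\begin{proof}
Put $q = \gamma(s)$ and $h_s = e^{(d_q - s - r)/2}$, so that $h_s \le 1$. At
$x \notin \{o,q\}$ we have $|\nabla h_s| = h_s \sin \frac{\vartheta}{2}$, where
$\vartheta$ is the angle at $x$ between the segments to $o$ and $q$. If
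$r(x) \le 1$ then $|\nabla h_s| \le 1 \le 3W$. If $r(x) \ge 1$ and
$d_q(x) \ge 1$ then (\ref{angle}) gives
\begin{equation}
|\nabla h_s| \le 2 e^{(d_q-s-r)/2} e^{(s-d_q-r)/2} = 2W.
\end{equation}
Letting $s \rightarrow \infty$ proves the first statement.

For the second one, fix $s > 0$ and let $x^\prime$ be the point at distance $s$
from $o$ on the segment from $o$ to $x$. Then
$b(x) - r(x) \le b(x^\prime) - s$. If $x \rightarrow \eta$ then
$x^\prime \rightarrow \gamma(s)$, so $\limsup_{x \rightarrow \eta} (b-r)(x)
\le -2s$. Now let $s \rightarrow \infty$.
\end{proof}

\begin{proposition} \label{nodisc}
Let $f : \Delta \rightarrow M$ be a holomorphic map such that
$W(f(z)) \le C(1+\tau(z))^{-A}$ for some $A > 1$. Then $f(z)$ does not converge
to a point of $\bd M$ as $|z| \rightarrow 1$.
\end{proposition}
\begin{proof}
Suppose that $f(z) \rightarrow \eta$. We also write $W$, $h$ and $b$ for the
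pullbacks of these functions to $\Delta$. Let $|df| \le 1$ be the factor by
which $f$ stretches lengths. Fix $z \in \Delta$ and put $R = r(f(z))$. Let
$m_t(u)$ denote the average of a function $u$ over the Poincar\'e circle of
radius $t$ centered at $z$. The constants below do not depend on $z$.

We integrate along the geodesic rays from $z$ and average over their directions.
By Lemma \ref{visual},
\begin{equation} \label{hint}
h(z) \le 3 \int_0^\infty m_t(W |df|) \, dt.
\end{equation}
We will bound this using the Cauchy-Schwarz inequality.

Since $W$ is superharmonic on $\Delta$, we have $m_t(W) \le e^{-R}$. We also
have $m_t(W) \le C(1+t)^{-A}$. To see this, consider two points on the circle at
which $\tau \le t/2$. Their distance is at most $t$, so the angle $\vartheta$
that they subtend at $z$ satisfies
\begin{equation}
\sin \frac{\vartheta}{2} \le \frac{\sinh(t/2)}{\sinh t} \le e^{-t/2}.
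\end{equation}
Such points therefore make up a fraction at most $Ce^{-t/2}$ of the circle. We
use $W \le 1$ at these points, and the hypothesis on $f$ at the others.
Combining the two bounds, and splitting the integral at $t = e^{R/A}$, gives
\begin{equation} \label{first}
\int_0^\infty m_t(W) \, dt \le C e^{-(1-1/A)R}.
\end{equation}

Next, choose $\alpha \in (1/A,1)$. By Lemma \ref{pshr}, the function $W^\alpha$
is positive and superharmonic on $\Delta$, and
$- \triangle W^\alpha \ge \alpha(1-\alpha) W^\alpha |df|^2$ as measures. The
Riesz decomposition theorem implies that $W^\alpha(z)$ is at least the Green
potential of $-\triangle W^\alpha$ at $z$. At distance $t$ from its pole, the
Green function of $\Delta$ is $\frac{1}{2\pi} \log \coth(t/2)$. Hence
\begin{equation}
\alpha(1-\alpha) \int_0^\infty \sinh t \, \log \coth(t/2) \:
m_t(W^\alpha |df|^2) \, dt \le e^{-\alpha R}.
\end{equation}
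For $t \ge 1$, we have
$\sinh t \, \log \coth(t/2) \ge 2e^{-t} \sinh t \ge \frac12$. As
$W \le W^\alpha$, it follows that
\begin{equation} \label{second}
\int_1^\infty m_t(W |df|^2) \, dt \le C e^{-\alpha R}.
\end{equation}

Put $\delta = \alpha - 1/A$, which lies in $(0,1)$. The interval $[0,1]$
contributes at most $3e^{-R}$ to the right-hand side of (\ref{hint}). On
$[1,\infty)$ we use the Cauchy-Schwarz inequality, (\ref{first}) and
(\ref{second}). The result is $h(z) \le C e^{-(1+\delta)R/2}$. Therefore
\begin{equation}
b(z) = R + 2 \log h(z) \le C - \delta \, r(f(z)).
\end{equation}
Thus the real-valued subharmonic function $b$ tends to $-\infty$ as
$|z| \rightarrow 1$, which violates the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that (\ref{slow}) fails at $y_0$. Distances do not decrease when we lift
to the universal cover, so we can assume that $Y$ is simply connected. Take
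$o = (0,y_0)$. Since $\tau(z) = \log \frac{1+|z|}{1-|z|}$, there is some $A > 1$
so that $r(z,y_0) \ge A \log(1+\tau(z)) - C$ for all $z \in \Delta$. Then
Propositions \ref{converge} and \ref{nodisc} both apply to the disc
$f(z) = (z,y_0)$, and their conclusions are incompatible.
\end{proof}

\section{Bisectional curvature} \label{sec5}

The existence of complete K\"ahler metrics on the bidisc with bisectional
curvature at most $-1$ is due to Broder and Gaussier \cite{BG}. Here we write
down such a metric whose growth is easy to estimate. It shows that Theorems
\ref{thm2} and \ref{thm3} require the hypothesis on sectional curvature.

\begin{proposition}
There is a complete K\"ahler metric on $\Delta \times \Delta$, with bisectional
curvature at most $-1$, such that $\log V(s) \le C(1+s^4)$ and, for some
$c > 0$,
\begin{equation} \label{fast}
r(z,w) \ge c \left( \log \frac{1}{1 - \max(|z|,|w|)} \right)^{1/4} - C.
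\end{equation}
\end{proposition}
\begin{proof}
Choose $a > 0$ so that $a^2 \sum_{j=1}^\infty j^{-3/2} = \frac12$. Define
$F : \Delta \rightarrow \ell^2$ by
$F(z) = ( a j^{-3/4} z^{2^{j-1}} )_{j=1}^\infty$. Then
$|F(z)|^2 \le \frac12 |z|^2$. Put
\begin{equation}
\omega = - \sqrt{-1} \partial \overline{\partial}
\log \left( 1 - |F(z)|^2 - |F(w)|^2 \right).
\end{equation}
This is a smooth form with
\begin{equation} \label{lower}
\omega \ge \sqrt{-1} \left( |F^\prime(z)|^2 dz \wedge d\overline{z} +
|F^\prime(w)|^2 dw \wedge d\overline{w} \right) > 0.
\end{equation}
Truncating $F$ exhibits $\omega$ as a locally smooth limit of metrics induced by
holomorphic immersions into complex hyperbolic balls. The bisectional curvature
of these balls has a negative upper bound that is independent of the dimension.
By the Gauss equation, the same bound holds for $\omega$. We can make it $-1$ by
a constant rescaling.

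If $k \ge 1$ and $2^{-k-1} \le 1-|z| \le 2^{-k}$ then the $k$th component of
$F^\prime(z)$ has absolute value at least $a k^{-3/4} 2^{k-2}$. By
(\ref{lower}), a path along which $z$ or $w$ crosses this annulus has length at
least a fixed multiple of $k^{-3/4}$. Summing over $k$ gives (\ref{fast}), and
hence completeness.

Finally, on the set where $\max(|z|,|w|) \le 1-\epsilon$, we have
$1 - |F(z)|^2 - |F(w)|^2 \ge \epsilon$. The Cauchy estimate gives
$|F^\prime| \le C/\epsilon$ there. Thus $\omega$ is at most $C\epsilon^{-4}$
times the Euclidean metric on this set. Together with (\ref{fast}), this gives
the volume bound.
\end{proof}

\appendix

\section{Construction of convex sets} \label{app}

In this appendix $M$ is a simply connected complete Riemannian manifold with
$K \le -1$, and $V(s)$ is the volume of $B(o,s)$.

\begin{proposition} \label{convexity}
If $\int^\infty e^{-s} \log \log V(s) \, ds < \infty$ then $M$ is convex at
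infinity.
\end{proposition}

As in \cite{Anderson}, we construct the convex set one spherical shell at a
time, with angular errors that are summable. For each shell we use the standard
exponential smoothing of a minimum, applied to finitely many distance functions.

We will use the fact that a closed, connected and locally convex subset of $M$
is convex. Indeed, any two of its points are joined by a shortest path within
the subset, and local convexity makes this path a geodesic of $M$.

Let $v_0$ be the volume of a Euclidean ball of radius $\frac12$, of the same
dimension as $M$. For $s \ge 1$, put
\begin{equation} \label{defR}
\lambda(s) = \log \left( e + \frac{V(s+1)}{v_0} \right), \qquad
R(s) = s + \frac12 \log \lambda(s) + 5.
\end{equation}
Then $\lambda(s) \ge 1$, and $R$ is continuous and strictly increasing.

\begin{lemma} \label{shell}
Given $s \ge 1$ and a nonempty set $\Gamma \subset \bd M$, put $R = R(s)$. There
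is a compact convex set $E \subset M$ so that
\begin{enumerate} [\upshape (i)]
\item The interior of $E$ contains $\{ r \le R-3 \}$ and
$\cone(\Gamma) \cap \{ r \le R \}$, and
\item If $x \in E$ and $r(x) \ge R-1$ then $\theta(x)$ has angular distance at
most $50 e^{-s}$ from $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda = \lambda(s)$. Let $Q$ be a maximal $1$-separated subset of
$\cone(\Gamma) \cap \{r = s\}$. The open balls of radius $\frac12$ around the
points of $Q$ are disjoint, lie in $B(o,s+1)$ and have volume at least $v_0$.
Hence $|Q| + 1 \le e^\lambda$. Put
\begin{equation}
w_o = e^{-\lambda(r-R+3)}, \qquad
w_q = e^{-\lambda(d_q-R+s-2)} \quad \text{for } q \in Q.
\end{equation}
Let $\Psi = \sum_p w_p$, where $p$ runs over $Q \cup \{o\}$, and put
$E = \{ \Psi \ge 1 \}$.

If $r(x) \le R-3$ then $w_o(x) \ge 1$, so $\Psi(x) > 1$. If
$x \in \cone(\Gamma)$ and $s \le r(x) \le R$ then $d_q(x) \le R-s+1$ for some
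$q \in Q$, so again $\Psi(x) > 1$. This proves (i).

If $x \in E$ then some $w_p(x)$ is at least $e^{-\lambda}$. Hence either
$r(x) \le R-2$, or $d_q(x) \le R-s+3$ for some $q \in Q$. In particular, $E$ is
compact. If $r(x) \ge R-1$ then the second alternative holds and
$d_q(x) \le r(x) - s + 4$. By (\ref{angle}), the angle $\vartheta$ between
$\theta(x)$ and $\theta(q)$ satisfies
$\vartheta \le \pi \sin \frac{\vartheta}{2} \le 2\pi e^{2-s} \le 50 e^{-s}$.
This proves (ii).

We turn to convexity. Let $x$ be a point with $r(x) \ge R-3$ and take $q \in Q$.
Consider the hyperbolic comparison triangle for $o,q,x$. Its angle at the vertex
corresponding to $x$ is acute, because $s < r(x)$. By the law of sines, the sine
of this angle is at most $\sinh s / \sinh r(x) \le e^{s-r(x)}$. Therefore at
$x$,
\begin{equation} \label{close}
|\nabla d_q - \nabla r| \le \epsilon, \qquad \text{where } \:
\epsilon = 2e^{s+3-R} = 2e^{-2} \lambda^{-1/2}.
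\end{equation}
Since $\epsilon < 1$, the radial derivative of $\Psi$ is negative on
$\{ r \ge R-3 \}$. Thus $E$ is star-shaped about $o$ and has a smooth boundary,
which lies in $\{ r > R-3 \}$.

Let $v$ be a unit vector tangent to $\partial E$, and put
$t_p = \langle \nabla d_p, v \rangle$. Tangency means that $\sum_p w_p t_p = 0$.
By (\ref{close}), any two of the numbers $t_p$ differ by at most $2\epsilon$, so
$|t_p| \le 2\epsilon$ for all $p$. Using (\ref{hess}),
\begin{align}
\Hess \Psi(v,v) & = \sum_p w_p \left( \lambda^2 t_p^2 -
\lambda \Hess d_p(v,v) \right) \\
& \le \lambda \sum_p w_p \left( (\lambda+1) t_p^2 - 1 \right)
\le \lambda \Psi \left( 32 e^{-4} - 1 \right) < 0. \notag
\end{align}
Hence $\partial E$ is strictly convex. Then $E$ is locally convex and connected,
so it is convex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convexity}]
Let $\Gamma \subset \bd M$ be nonempty and closed. Fix an integer
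$k_0 \ge R(1)$. For each integer $k \ge k_0$, define $s_k \ge 1$ by
$R(s_k) = k$. At most $R(s)$ of the numbers $s_k$ are less than or equal to $s$.
By (\ref{defR}) and the hypothesis,
\begin{equation}
\sum_{k \ge k_0} e^{-s_k} = \sum_{k \ge k_0} \int_{s_k}^\infty e^{-s} \, ds
\le \int_1^\infty e^{-s} R(s) \, ds < \infty.
\end{equation}
Put $\delta_k = 50 \sum_{j > k} e^{-s_j}$ and let $\Gamma_k$ be the closed
$\delta_k$-neighborhood of $\Gamma$. Let $E_k$ be the set given by Lemma
\ref{shell} for $s_k$ and $\Gamma_k$. If $x \in E_{k+1}$ and $r(x) = k$ then
$\theta(x) \in \Gamma_k$, by part (ii) of the lemma. Part (i) then shows that
\begin{equation} \label{nested}
E_{k+1} \cap \{ r = k \} \subset \operatorname{int} E_k.
\end{equation}

Put
\begin{equation}
D^\prime = \{ x \in M \: : \: x \in E_k \text{ for every integer }
k \ge \max(k_0, r(x)) \}.
\end{equation}
This set contains $\cone(\Gamma)$. Given $x_0 \in M$, let $l$ be the least
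integer with $l \ge \max(k_0,r(x_0))$. We claim that in a neighborhood of $x_0$,
\begin{equation} \label{local}
D^\prime = E_l \cap E_{l+1} \cap E_{l+2} \cap E_{l+3}.
\end{equation}
The conditions with $k \ge l+4$ hold automatically near $x_0$, by Lemma
\ref{shell}(i). This proves the claim unless $r(x_0) = l$, in which case the
condition $x \in E_l$ is not imposed at nearby points with $r(x) > l$. Suppose
that $r(x_0) = l$. If $x_0 \in E_{l+1}$ then by (\ref{nested}), the omitted
condition holds near $x_0$ anyway. If $x_0 \notin E_{l+1}$ then both sides of
(\ref{local}) are empty near $x_0$. This proves the claim.

It follows that $D^\prime$ is closed and locally convex. Let $D$ be its
connected component containing $\cone(\Gamma)$. Then $D$ is closed and convex.
If $x \in D$ and $k-1 < r(x) \le k$, with $k > k_0$, then Lemma \ref{shell}(ii)
shows that $\theta(x) \in \Gamma_{k-1}$. As $\delta_k \rightarrow 0$ and
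$\Gamma$ is closed, we conclude that $\bd D = \Gamma$.
\end{proof}

\end{document}
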